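\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ks}{\mathcal{S}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lines on Tropically Smooth Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lines on surfaces, tropical lines, unimodular triangulations}

\begin{document}

\begin{abstract}
The largest number of lines on a smooth complex surface of degree $d$ is known to lie between $3d^2$ and $11d^2$. We find its asymptotic value for surfaces near the tropical limit. For surfaces with smooth tropicalization the maximum is asymptotic to $2d^2$, in every residue characteristic. The upper bound comes from the way the tropicalized lines pass through the vertices of the tropical surface. The lower bound is given by an explicit surface dual to the honeycomb triangulation. If arbitrary regular triangulations are allowed and the residue characteristic is zero, the maximum is $3d^2+O(d)$, so the Fermat surface is asymptotically optimal.
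\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cayley and Salmon, a smooth cubic surface has $27$ lines. From degree four on, a general surface has none, and one asks instead how many lines a special surface can have. Clebsch gave the bound $d(11d-24)$ for smooth complex surfaces of degree $d$, and in 1943 Segre lowered it to $(d-2)(11d-6)$ \cite{Segre}. The maximum is $64$ for quartics \cite{Segre,RS}, and it is unknown for every $d\geq5$. Its asymptotic value is unknown as well. The Fermat surface has $3d^2$ lines, and better examples have been found only in a few degrees \cite{BoS,YZ}. The best general upper bound is $11d^2-30d+18$, due to Bauer and Rams \cite{BR}. In positive characteristic there can be about $d^4$ lines \cite{PRS}.

Tropical geometry has so far dealt with the other two parts of this picture, cubic surfaces and general surfaces. Vigeland found smooth tropical surfaces of every degree with infinitely many tropical lines \cite{Vig}. Panizzut and Vigeland listed the positions of a tropical line on a general smooth tropical surface, and counted $27$ lines on a general honeycomb cubic \cite{PV}. The census of all smooth tropical cubics followed in \cite{JPS}. Extending work of Bogart and Katz \cite{BK}, Brugall\'e and Shaw proved that no tropical line on a general smooth tropical surface of degree at least four lifts to a line on a complex family of surfaces \cite{BrS}.

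Here we take up Segre's problem, which concerns special surfaces. Let $K$ be an algebraically closed field, complete for a non-trivial real valuation, with residue characteristic $p\geq0$. A surface of degree $d$ in $\pp^3_K$ is \emph{tropically smooth} if the valuations of its coefficients induce a unimodular triangulation of $d\,\Delta_3$. No genericity is assumed. We write $N_K(d)$ for the largest number of lines on such a surface.

\begin{theorem}\label{thm:main}
For every $K$ we have $N_K(d)\sim 2d^2$ as $d\to\infty$. More precisely, let $d\geq13$.
\begin{enumerate}[a)]
\item We have $N_K(d)\geq 2d^2$.
\item If $p=0$ or $p>d$, then $N_K(d)\leq 2d^2+27d+88$. For arbitrary $p$ we have $N_K(d)\leq 2d^2+Cd\log d$, with an absolute constant $C$.
\item Distinct lines on a tropically smooth surface of degree $d$ have distinct tropicalizations.
\end{enumerate}
\end{theorem}

By part c), $N_K(d)$ is also the largest number of tropical lines on a smooth tropical surface that lift to one and the same algebraic surface. Part c) is the analogue in large degree of a conjecture on cubics in \cite{PSS}.

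The constant changes if unimodularity is dropped. We call a surface \emph{simplicial} if its coefficients induce some triangulation of $d\,\Delta_3$. This covers the interiors of all maximal cones of the secondary fan. The Fermat surface is simplicial, with a single tetrahedron.

\begin{theorem}\label{thm:simplicial}
Let $p=0$ and $d\geq13$. A simplicial surface of degree $d$ contains at most $3d^3/(d-12)+4d$ lines. Hence the largest number of lines on such a surface is $3d^2+O(d)$.
\end{theorem}

Both bounds carry over to complex surfaces whose logarithmic coefficient vector lies deep inside a secondary cone, and so to the surfaces of Viro's combinatorial patchworking. See Corollary \ref{cor:complex}. Segre's problem for arbitrary smooth surfaces remains open.

The constant $2$ has a simple origin. On a general smooth tropical surface, no edge of a tropical line passes through two vertices of the surface \cite{PV}. The tropicalization of an algebraic line behaves in the opposite way: for $p=0$ it passes through $d-O(1)$ vertices. The tangent plane turns around the line at each of them, and this prevents two lines from following the same path for long. It follows that at most $d^2$ lines have a long ray in a given direction, while all but $O(d)$ lines have at least two long rays. There are four directions, which gives $4d^2/2$.

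The examples in part a) are dual to the honeycomb triangulation, whose case $d=3$ is the one studied in \cite{PV}. They come from an identity $P_1+P_5=P_3+P_7$ between four products of $d$ linear forms. The forms lie on an elliptic quartic curve in the dual space, where they make up a coset of a finite subgroup. Such cosets are familiar as extremal configurations in incidence geometry \cite{LS}.

\section{Surfaces, lines and their tropicalizations}

We use the conventions of \cite{MS}. The residue field of $K$ is denoted by $\kk$. In Sections 2 to 5 we are free to enlarge $K$. So we assume there that the value group is $\rr$, and we fix a splitting $\rho\mapsto\varpi^\rho$ of the valuation.

Let $d\,\Delta_3=\{a\in\rr^4_{\geq0}:a_0+a_1+a_2+a_3=d\}$. Let $V\subset\pp^3_K$ be defined by a form $F=\sum c_ax^a$ of degree $d\geq2$ in which the four monomials $x_i^d$ occur. For $\xi\in\rr^4/\rr(1,1,1,1)$, let $\sigma(\xi)$ be the set of exponents $a$ that minimize $\val(c_a)+a\cdot\xi$. The initial form of $F$ at $\xi$ is
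\[
F_\xi=\sum_{a\in\sigma(\xi)}\bar c_a\,x^a,\qquad \bar c_a=\overline{c_a\varpi^{-\val(c_a)}}\in\kk^*.
\]
The surface $V$ is \emph{simplicial} if every set $\sigma(\xi)$ is affinely independent. These sets are then the vertex sets of the simplices of a triangulation $\ks$. The lattice volumes of its tetrahedra add up to $d^3$. If they all equal one, $V$ is \emph{tropically smooth}.

In Sections 2 to 5 we assume that \emph{either $V$ is tropically smooth, or $V$ is simplicial and $p=0$}. In both cases the volume of each tetrahedron is nonzero in $\kk$.

\begin{lemma}\label{lem:planes}
At most $4d$ lines of $V$ lie in coordinate planes. If $V$ is tropically smooth, then none does.
\end{lemma}

\begin{proof}
The first claim is clear. If a coordinate plane contains a line of $V$, the restriction of $F$ to this plane is a product of two forms. Their tropical curves meet, by B\'ezout's theorem. At a common point, the initial form of the restriction is a product of two non-monomials. However, a Laurent polynomial supported on a primitive segment or a unimodular triangle is irreducible.
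\end{proof}

From now on $\ell\subset V$ is a line that is not contained in a coordinate plane, and $L$ is its tropicalization. Let $o_i$ be the point of $\ell$ where $x_i=0$. No three of these points coincide, since $V$ avoids the four coordinate points. There are two possible shapes.
\begin{itemize}
\item $L$ has one $4$-valent vertex, with rays in the directions $e_0,e_1,e_2,e_3$.
\item After permuting the coordinates, $L$ has \emph{type} $01|23$. It then has a $3$-valent vertex $v_{01}$ with rays $e_0,e_1$, a $3$-valent vertex $v_{23}$ with rays $e_2,e_3$, and a \emph{middle edge} from $v_{23}$ to $v_{01}$ in the direction $e_0+e_1$.
\end{itemize}
The second shape includes the case $o_0=o_1$. In that case $v_{01}$ and its two rays are absent, and the middle edge is unbounded. The same applies if $o_2=o_3$. We reserve the word \emph{ray} for the directions $e_i$, and \emph{edge} means ray or middle edge.

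For $\xi\in L$, rescale each coordinate $x_i$ by $\varpi^{\xi_i}$, so that $\xi$ moves to the origin. The reduction of $\ell$ is then the \emph{initial line} $\ell_\xi\subset\pp^3_\kk$. It meets the torus, and $F_\xi$ vanishes on it.

Suppose that $L$ has a ray in direction $e_0$, or has type $01|23$. Then $o_0\neq o_2$, and $\ell$ is parametrized by
\begin{equation}\label{eq:param}
z\longmapsto\bigl(z:\lambda_1(z):1:\lambda_3(z)\bigr),\qquad \lambda_i(z)=\alpha_iz+\beta_i.
\end{equation}
Along the ray $e_0$ the dominant terms of $\lambda_1$ and $\lambda_3$ are $\beta_1$ and $\beta_3$. Along the middle edge they are $\alpha_1z$ and $\beta_3$. So for $\xi$ in the interior of one of these two edges, $\ell_\xi$ is parametrized by
\begin{equation}\label{eq:coset}
z\longmapsto(z:y_1z^{\epsilon}:1:y_3),
\end{equation}
with $\epsilon=0$ for the ray and $\epsilon=1$ for the middle edge. The constants $y_1,y_3\in\kk^*$ do not depend on $\xi$, so we may speak of the initial line of an edge.

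At the vertex $v_{01}$ the initial line has the form
\begin{equation}\label{eq:vertex}
(\gamma_0s:\gamma_1t:\gamma_2r:\gamma_3r),\qquad r+s+t=0,\quad\gamma_i\in\kk^*.
\end{equation}
At a $4$-valent vertex the coordinates restrict to four pairwise non-proportional linear forms on the initial line.

\section{Motifs of lifted lines}

The motif of $L$ in the sense of \cite{PV} records the simplices $\sigma(\xi)$ for $\xi\in L$. In this section we extract a few numbers from it, and we bound them using that $L$ comes from a line on $V$.

Let $E$ be an edge of $L$, with direction $u=e_i$ or $u=e_i+e_j$. We call $u\cdot a$ the \emph{level} of the lattice point $a$. Following Vigeland \cite{Vig}, we say that $E$ \emph{trespasses} at an interior point $\xi$ if the level is not constant on $\sigma(\xi)$. The next lemma is an algebraic version of \cite[Lemma 6.2]{Vig}.

\begin{lemma}\label{lem:tres}
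Let $u=e_0+\epsilon e_1$ as in \eqref{eq:coset}, and suppose that $E$ trespasses at $\xi$.
\begin{enumerate}[a)]
\item The set $\sigma=\sigma(\xi)$ is a tetrahedron with two vertices on each of two levels $j$ and $j+w$, where $w>0$.
\item The form $F_\xi$ vanishes on exactly $\vol(\sigma)/w$ lines of the form \eqref{eq:coset}.
\item On each of these lines, $x_1\partial_1F_\xi/x_3\partial_3F_\xi$ is a rational function of $z$ of degree $w$.
\end{enumerate}
If $V$ is tropically smooth, then $w=1$, and $\ell_\xi$ is determined by $\sigma$ and $u$.
\end{lemma}

\begin{proof}
On \eqref{eq:coset} the monomial $x^a$ is a constant times $z^{u\cdot a}$. The terms of $F_\xi$ therefore cancel level by level, so every level that occurs contains at least two points of $\sigma$. This proves a).

Let $a,a'$ be the vertices on level $j$, and $b,b'$ those on level $j+w$. Put $A=a-a'$ and $B=b-b'$. The functions $u\cdot a$, $a_1$, $a_3$ are affine lattice coordinates on $d\,\Delta_3$, so
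\[
\vol(\sigma)=w\,|A_1B_3-A_3B_1|.
\]
The two cancellations prescribe the values of $y_1^{A_1}y_3^{A_3}$ and $y_1^{B_1}y_3^{B_3}$. As $A_1B_3-A_3B_1$ is nonzero in $\kk$, this gives b). For $i=1,3$ the restriction of $x_i\partial_iF_\xi$ to the line is $\kappa A_iz^j+\kappa'B_iz^{j+w}$, with $\kappa,\kappa'\in\kk^*$ independent of $i$. The quotient is a non-constant M\"obius function of $z^w$, which gives c).
\end{proof}

\begin{definition}
The number $w$ in Lemma \ref{lem:tres} is the \emph{width} of the trespassing point. The \emph{width of an edge} is the sum of the widths of its trespassing points. We write $m_i$ for the width of the ray $e_i$, and $m$ for that of the middle edge.

Let $v$ be a vertex of $L$. The edges leaving $v$ have directions $\sum_{i\in I}e_i$, where $I$ runs through a partition of $\{0,1,2,3\}$. With $a(I)=\sum_{i\in I}a_i$, we put
\[
\mu_I(v)=\min_{a\in\sigma(v)}a(I),\qquad\delta(v)=d-\sum_I\mu_I(v).
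\]
We call $\delta(v)$ the \emph{local degree} of $v$. Absent edges and vertices have width and local degree zero.
\end{definition}

\begin{lemma}\label{lem:degree}
The widths of the edges and the local degrees of the vertices of $L$ add up to $d$. Along the ray $e_i$ the level $a_i$ decreases from $m_i$ to $0$. Along a middle edge of type $01|23$ the level $a_0+a_1$ decreases from $d-k_{23}$ to $k_{01}$, where
\[
k_{01}=m_0+m_1+\delta(v_{01}),\qquad k_{23}=m_2+m_3+\delta(v_{23}).
\]
\end{lemma}

\begin{proof}
The level is the slope of the concave function $\min_a(\val(c_a)+a\cdot\xi)$ along the edge. It changes only at trespassing points, where it drops by the width. On an edge leaving $v$ in the direction $\sum_{i\in I}e_i$, its first value is $\mu_I(v)$. At an unbounded end it is $0$, because all $x_i^d$ occur in $F$. Hence $m_i=\mu_{\{i\}}(v)$ at the vertex $v$ of the ray $e_i$. All claims now follow from the definition of $\delta$.
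\end{proof}

We turn to the local degrees. Let $v$ be a vertex with $\delta=\delta(v)>0$. Restrict $F_v$ to $\ell_v$, divide by the common factor of the terms, and collect equal monomials. The result is a linear relation between monomials of degree $\delta$ in three or four linear forms, with exponent vectors $(a(I)-\mu_I(v))_I$. We call it the \emph{local relation} at $v$.

At most one pair of terms gets collected, since two edges of a simplex are never parallel. Such a pair does not cancel, for this would leave a relation between one or two distinct monomials. So the local relation has three or four distinct monomials, with nonzero coefficients and no common factor. No proper subsum vanishes. Evaluating at the zero of one of the linear forms shows:
\begin{equation}\label{eq:twice}
\text{each linear form is missing from at least two of the monomials.}
\end{equation}

\begin{lemma}\label{lem:abc}
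If $p=0$, then $\delta(v)\leq3$ at a $3$-valent vertex, and $\delta(v)\leq6$ at a $4$-valent vertex.
\end{lemma}

\begin{proof}
We use the inequality of Brownawell--Masser and Voloch \cite{BM,Vol}. Suppose that $n\geq3$ binary forms of degree $\delta>0$ in characteristic zero have sum zero, no common factor and no vanishing proper subsum. If their product has $g$ distinct zeros, then $\delta\leq\binom{n-1}{2}(g-2)$. For the local relation $n\leq4$, and $g$ is at most the valency of $v$.
\end{proof}

For tropically smooth surfaces we can work in any characteristic. Over $\cc$, $3$-valent curves in a tropical plane were treated in \cite{BK,BrS}. Two new series appear when $p>0$.

\begin{proposition}\label{prop:three}
Let $V$ be tropically smooth, and let $v$ be a $3$-valent vertex with $\delta=\delta(v)\geq4$. Then $0<p\leq d$. After permuting $r,s,t$, the local relation is
\begin{equation}\label{eq:frob}
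s^g\bigl(c_1s^{\delta-g}+c_2r^{\delta-g}\bigr)=t^h\bigl(c_3t^{\delta-h}+c_4r^{\delta-h}\bigr),
\end{equation}
where $(g,h,\delta)$ is $(1,1,p^e)$ or $(1,p^e,p^e+1)$ for some $e\geq1$. The exponents determine $(c_1:c_2:c_3:c_4)$.
\end{proposition}

\begin{proof}
Two edges of a unimodular triangle are linearly independent modulo every prime. The map $a\mapsto(a(I))_I$ has a one-dimensional kernel modulo every prime. Therefore no prime divides all the exponents in the local relation.

If there are three monomials, they are $r^\delta,s^\delta,t^\delta$ by \eqref{eq:twice}, and so $\delta=1$. Hence there are four. By \eqref{eq:twice}, at least two of them are pure powers.

Suppose that three are pure powers, so that $c_1r^\delta+c_2s^\delta+c_3t^\delta=M$ for a monomial $M$. If $p$ divided $\delta$, then $M$ would be a $p$-th power, which we have excluded. So the binomials in $r^\delta,s^\delta,t^\delta$ are squarefree. If $r^2$ divided $M$, it would divide $c_2s^\delta+c_3t^\delta$. The same holds for $s$ and $t$. Thus $M$ is squarefree and $\delta\leq3$, a contradiction.

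So exactly two are pure powers, say $s^\delta$ and $t^\delta$. By \eqref{eq:twice} the relation has the form \eqref{eq:frob}, with $0<g,h<\delta$. Let $\nu(n)$ be the largest power of $p$ dividing $n$, with $\nu(n)=1$ if $p=0$. Every linear factor of the binomial on the left has multiplicity $\nu(\delta-g)$. One of these factors is $t$, so $h=\nu(\delta-g)$. Likewise $g=\nu(\delta-h)$.

If $\delta=g+h$, then $g$ and $h$ are coprime, and we get the second series. If $\delta>g+h$, the two binomials share a further linear factor, so $g=h$. This number divides all exponents, hence $g=h=1$. Setting $r=-1$ and $t=1-s$, we see that $(1-s)^\delta$ is a linear combination of $1$, $s$ and $s^\delta$. So $\binom{\delta}{j}=0$ in $\kk$ for $2\leq j\leq\delta-1$, and by symmetry also for $j=1$. Therefore $p>0$ and $\delta$ is a power of $p$.

Finally, evaluating \eqref{eq:frob} at $t=0$, $s=0$ and $r=0$ determines $c_1/c_2$, $c_3/c_4$ and $c_1/c_3$.
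\end{proof}

\begin{proposition}\label{prop:four}
If $V$ is tropically smooth and $v$ is $4$-valent, then $\delta(v)\leq8$.
\end{proposition}

\begin{proof}
Let $\delta=\delta(v)>0$, and let $A$ be the matrix whose rows are the exponent vectors of the local relation. Its row sums are $\delta$. By \eqref{eq:twice}, each column has at least two zeros.

We first show that if column $i$ has exactly two zeros, then its smallest positive entry $n$ is at most $2$. This is the argument of the Mason--Stothers theorem. Let $\phi$ be the quotient of the two monomials that do not involve $x_i$. At the point $x_i=0$, the function $\phi$ agrees with a nonzero constant to order at least $n$. So $d\phi/\phi$ vanishes there to order at least $n-1$. The residues of $d\phi/\phi$ are the entries of a primitive integer vector, so this form is not zero. It has at most three poles, all simple, and hence at most one zero. Thus $n\leq2$.

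If $A$ has three rows, each column has sum at most $2$, and $3\delta\leq8$. Now let $A$ have four rows, so that $|\det A|=\delta$ by unimodularity. Mark one largest entry in each column. The unmarked entries have total sum at most $8$. Suppose that $\delta\geq9$. Then every row has a marked entry, and we may order the rows so that the marked entries form the diagonal.

The matrix $\delta\,\mathrm{Id}-A$ has zero row sums, non-positive off-diagonal entries, and trace at most $8$. Let $0,\theta_1,\theta_2,\theta_3$ be its eigenvalues. By Gershgorin's theorem their real parts are non-negative, and these add up to at most $8$. Hence
\[
1=\frac{|\det A|}{\delta}=\prod_{j=1}^3|\delta-\theta_j|\geq\prod_{j=1}^3(\delta-\operatorname{Re}\theta_j)>1,
\]
a contradiction.
\end{proof}

\section{Preliminary results on pairs of lines}

If two lines of $V$ are close to each other, their difference is almost tangent to $V$. This difference is linear in $z$, so it cannot follow a tangent plane that turns many times. We now make this precise.

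Let $\ell\neq\ell'$ be lines on $V$, parametrized as in \eqref{eq:param} by $\lambda_1,\lambda_3$ and $\lambda'_1,\lambda'_3$. The polynomials $D_i=\lambda_i-\lambda_i'$ have degree at most one and are not both zero. Suppose that $\ell_\xi=\ell'_\xi$, and that this line has the form \eqref{eq:coset} or \eqref{eq:vertex}. Rescale the coordinates so that $\xi=0$, and scale $F$ so that it reduces to $F_\xi$. Then $\lambda_i$ and $\lambda_i'$ have integral coefficients and the same reduction. We subtract the identities $F(z,\lambda_1,1,\lambda_3)=0$ and $F(z,\lambda'_1,1,\lambda'_3)=0$, changing one argument at a time. This gives polynomials $G_1(z),G_3(z)$ with integral coefficients such that
\begin{equation}\label{eq:diff}
G_1D_1+G_3D_3=0,\qquad \overline{G}_i=\partial_iF_\xi\big|_{\ell_\xi}.
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $E$ and $E'$ be edges of the tropicalizations of two distinct lines on $V$, with the same direction and the same initial line. The total width of their common trespassing points is at most $1$ if they are rays, and at most $2$ if they are middle edges.
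\end{lemma}

\begin{proof}
We may assume that the direction is $e_0+\epsilon e_1$, and that there is a common trespassing point $\xi$. At $\xi$ both $\overline G_1$ and $\overline G_3$ are nonzero, by Lemma \ref{lem:tres}\,c). So $D_1$ and $D_3$ are both nonzero. Let $\eta$ be the dominant term of $\lambda_1$ along $E$, that is, $\beta_1$ or $\alpha_1z$. The rational function
\[
H(z)=-\frac{D_3/\beta_3}{D_1/\eta}
\]
has degree at most $1+\epsilon$. It does not depend on $\xi$, and a rescaling of the coordinates only rescales its argument.

In the coordinates where $\xi=0$, equation \eqref{eq:diff} gives $H=\eta G_1/(\beta_3G_3)$. So $H$ reduces to the function in Lemma \ref{lem:tres}\,c), whose degree is the width $w$ of $\xi$. Fix a unit $c\in K$ with general residue. Then $\overline H=\bar c$ has $w$ solutions in $\kk^*$, counted with multiplicity, and they lift to solutions of $H=c$. In the original coordinates these solutions have valuation $\xi_0-\xi_2$. This number is different for different points $\xi$ of $E$. Hence the widths add up to at most $\deg H$.
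\end{proof}

\begin{lemma}\label{lem:rigid}
Let $V$ be tropically smooth. Fix a point $v$ and a partition of $\{0,1,2,3\}$ into three parts. At most one line of $V$ has a $3$-valent vertex at $v$ with this partition and with $\delta(v)\geq4$.
\end{lemma}

\begin{proof}
We take the partition $\{0\},\{1\},\{2,3\}$ and use \eqref{eq:vertex}. By Proposition \ref{prop:three}, $\sigma(v)$ is a tetrahedron, and the four numbers $\bar c_a\gamma^a$ with $a\in\sigma(v)$ are determined up to a common factor. By unimodularity, $\gamma$ is determined up to a scalar. So two such lines $\ell\neq\ell'$ would have the same initial line at $v$.

Divide \eqref{eq:diff} by a coefficient of $D_1$ or $D_3$ of least valuation, and reduce. It follows that there is a function $\psi\in\kk(z)$ such that $\partial_1F_v$ and $\partial_3F_v$, restricted to $\ell_v$, are $\psi$ times polynomials of degree at most one. Differentiating $F_v|_{\ell_v}=0$ shows the same for $\partial_0F_v$.

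By unimodularity, each of the four terms of $F_v$ is an integer combination of $F_v$ and the $x_i\partial_iF_v$ with $i=0,1,3$. On $\ell_v$ each term is therefore $\psi$ times a polynomial of degree at most two. But by \eqref{eq:frob}, the quotient of two of these terms is a constant times $(s/t)^\delta$, which has degree $\delta\geq4$.
\end{proof}

\section{The counting theorem}

Until the proof of Theorem \ref{thm:simplicial}, the surface $V$ is tropically smooth and $d\geq13$. Every trespassing point then has width one.

\begin{proposition}\label{prop:count}\mbox{}
\begin{enumerate}[a)]
\item For $1\leq j\leq d-1$, at most $(d-j)(d-j-1)$ lines of $V$ have $m_0\geq j+1$.
\item At most $11d-60$ lines of $V$ have type $01|23$ with $k_{01}\leq5$ and $d-k_{23}\geq8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $u=e_0+\epsilon e_1$. The terms of $F$ on level $j$ define a tropical plane curve $C_j$, with exponents $(a_1,a_3)$. Its Newton polygon is the triangle $(d-j)\Delta_2$ if $\epsilon=0$, and the rectangle $[0,j]\times[0,d-j]$ if $\epsilon=1$.

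Consider a tetrahedron of $\ks$ with two vertices on level $j$ and two on level $j+1$. Its dual vertex projects along $u$ to a transversal intersection point of $C_j$ and $C_{j+1}$, and this point determines the tetrahedron. By the tropical Bernstein theorem \cite[Section 4.6]{MS}, the number of these tetrahedra is at most the mixed area of the two polygons. This equals
\[
(d-j)(d-j-1)\quad\text{if }\epsilon=0,\qquad j(d-j-1)+(j+1)(d-j)\quad\text{if }\epsilon=1.
\]

a) The ray $e_0$ of such a line trespasses between the levels $j+1$ and $j$. Suppose that two lines do so at the same tetrahedron. By Lemma \ref{lem:tres} their rays have the same initial line. They also share the next trespassing point, between the levels $j$ and $j-1$. This contradicts Lemma \ref{lem:overlap}.

b) By Lemma \ref{lem:degree}, the middle edge of such a line passes through the levels $8,7,6,5$. Suppose that two lines pass from $6$ to $5$ at the same tetrahedron. Their middle edges then lie on one affine line and have the same initial line. They share three trespassing points, which again contradicts Lemma \ref{lem:overlap}. For $j=5$ the mixed area is $11d-60$.
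\end{proof}

We call a line \emph{exceptional} if it has a $3$-valent vertex $v$ with $\delta(v)\geq4$ at which two of the three numbers $\mu_I(v)$ are at most $7$.

\begin{lemma}\label{lem:exc}
The number of exceptional lines is $O(d\log d)$, with an absolute constant. There are none if $p=0$ or $p>d$.
\end{lemma}

\begin{proof}
The second claim follows from Proposition \ref{prop:three}. For the first, there are six choices for the partition at $v$. By the same proposition there are at most $9\log_2d$ choices for the set of exponents of the local relation. The three numbers $\mu_I(v)$ add up to $d-\delta$, which leaves at most $3\cdot8^2$ choices for them. These data determine the image of the tetrahedron $\sigma(v)$ under the projection $\pi(a)=(a(I))_I$. By Lemma \ref{lem:rigid}, it remains to show that $O(d)$ tetrahedra have a given image.

Say $\pi(a)=(a_0,a_1,a_2+a_3)$. Choose three affinely independent points of the image, and let $T$ be their convex hull. Each of our tetrahedra has a facet that projects bijectively onto $T$. Such a facet is the graph of an affine function $a_3$ on $T$, whose value at the barycenter lies in $\frac13\zz\cap[0,d]$. Distinct triangles of $\ks$ have disjoint relative interiors, so they give distinct values. Hence there are at most $3d+1$ such triangles, and at most $6d+2$ tetrahedra.
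\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,b) and c)]
b) By Lemma \ref{lem:planes}, no line of $V$ lies in a coordinate plane. We give each line
\begin{itemize}
\item one mark for each ray with $m_i\geq2$,
\item a second mark for each ray with $m_i\geq d-11$,
\item if it has type $01|23$, one mark for the end $01$ when $k_{01}\leq5$ and $d-k_{23}\geq8$, and symmetrically for the other end and the other types.
\end{itemize}
We apply Proposition \ref{prop:count}\,a) with $j=1$ and $j=d-12$, and part b) to the six possible ends. The total number of marks is at most
\begin{equation}\label{eq:marks}
4(d-1)(d-2)+4\cdot132+6(11d-60)=2(2d^2+27d+88).
\end{equation}
By Lemma \ref{lem:exc}, it suffices to prove that a line with fewer than two marks is exceptional. Such a line has at most one ray of width at least $2$, and no ray of width at least $d-11$.

If it had a $4$-valent vertex, Lemma \ref{lem:degree} and Proposition \ref{prop:four} would give a ray of width at least $d-8-3$. So we may assume that it has type $01|23$. One of its two ends carries no mark, counting the marks of the two rays at that end. Say this is the end $01$. In particular $m_0,m_1\leq1$.

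If $\delta(v_{01})\geq4$, the line is exceptional. Otherwise $k_{01}\leq5$. As the end $01$ has no mark, we get $d-k_{23}\leq7$. So the vertex $v_{23}$ is present, and $\mu_{\{0,1\}}(v_{23})=d-k_{23}\leq7$. One of its rays has width at most one, say $m_2\leq1$. Since $m_3\leq d-12$, we obtain
\[
\delta(v_{23})=k_{23}-m_2-m_3\geq(d-7)-1-(d-12)=4.
\]
So the line is exceptional in this case too.

c) Suppose that two distinct lines have the same tropicalization. On every edge of positive width they have the same initial line, by Lemma \ref{lem:tres}. Lemma \ref{lem:overlap} gives $m_i\leq1$ and $m\leq2$. By Lemma \ref{lem:rigid}, each $3$-valent vertex has local degree at most $3$. Lemma \ref{lem:degree} now gives $d\leq4+2+6$, or $d\leq4+8$ in the $4$-valent case. Both contradict $d\geq13$.
\end{proof}

For an arbitrary triangulation we count volume instead of rays.

\begin{proof}[Proof of Theorem \ref{thm:simplicial}]
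We orient all edges by the seven pairwise non-parallel directions
\[
e_0,\quad e_1,\quad e_2,\quad e_3,\quad e_0+e_1,\quad e_0+e_2,\quad e_0+e_3.
\]
The \emph{tail} of a trespassing point consists of this point and the later trespassing points on the same edge. We call the point \emph{inner} if its tail has total width at least $2$ on a ray, or at least $3$ on a middle edge.

Let $\ell$ be a line outside the coordinate planes. By Lemmas \ref{lem:degree} and \ref{lem:abc}, its edges have total width at least $d-6$. The points that are not inner contribute at most $4\cdot1+2$. So the inner points of $\ell$ have total width at least $d-12$.

An inner point determines a tetrahedron, a direction and an initial line. No such triple comes from two different lines. Indeed, the shorter of the two tails would be common to both, contradicting Lemma \ref{lem:overlap}.

A tetrahedron $\sigma$ has three pairs of opposite edges, and each pair is orthogonal to at most one of the seven directions. For each direction that occurs, Lemma \ref{lem:tres}\,b) allows $\vol(\sigma)/w$ initial lines, each with width $w$. So $\sigma$ accounts for a total width of at most $3\vol(\sigma)$. Summing over $\sigma$, we find at most $3d^3/(d-12)$ lines outside the coordinate planes. Lemma \ref{lem:planes} completes the upper bound. The Fermat surface provides the lower bound $3d^2$.
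\end{proof}

Let $\ks$ be a regular triangulation of $d\,\Delta_3$, and let $F=\sum c_ax^a$ be a complex form with $c_a\neq0$ at the vertices of $\ks$. For a tetrahedron $\sigma$ of $\ks$, let $g_\sigma$ be the affine function that equals $-\log|c_a|$ at its vertices. We say that $F$ is \emph{$R$-adapted} to $\ks$ if
\[
-\log|c_a|\geq g_\sigma(a)+R
\]
for every $\sigma$ and every lattice point $a$ of $d\,\Delta_3$ that is not a vertex of $\sigma$.

\begin{corollary}\label{cor:complex}
For each $d\geq13$ there is an $R>0$ with the following property. A complex surface whose equation is $R$-adapted to a triangulation $\ks$ has at most $3d^3/(d-12)+4d$ lines. If $\ks$ is unimodular, it has at most $2d^2+27d+88$ lines.
\end{corollary}

\begin{proof}
There are finitely many triangulations, so we fix $\ks$. The bound for surfaces inducing $\ks$ is a first-order sentence about valued fields. The theory of non-trivially valued algebraically closed fields of residue characteristic zero is complete \cite{Rob}. So the bound holds over all such fields, whatever their value group.

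Suppose that for every $n$ there is an $n$-adapted form $F_n$ that violates the bound. Consider a non-principal ultrapower of $\cc$, with the bounded elements as valuation ring. Over this field the sequence $(F_n)$ defines a form that induces $\ks$ and violates the bound. This is a contradiction.
\end{proof}

\section{The honeycomb triangulation}

It remains to construct the examples. On $d\,\Delta_3$ we use the coordinates
\[
b_0=0,\qquad b_1=a_0,\qquad b_2=a_0+a_1,\qquad b_3=a_0+a_1+a_2.
\]
The planes $b_j-b_i\in\zz$ cut $d\,\Delta_3$ into alcoves, which are unimodular tetrahedra \cite{LP}. This is the \emph{honeycomb triangulation} $\mathcal H_d$. For $d=3$ it agrees with the one in \cite{PV} up to a permutation of the coordinates.

The triangulation $\mathcal H_d$ is induced by the heights
\begin{equation}\label{eq:height}
\sum_{0\leq i<j\leq3}(b_j-b_i)^2.
\end{equation}
To see this, replace each square by the piecewise linear function that interpolates it at the integers. The resulting function is convex and has the same values at lattice points, and its domains of linearity are the alcoves.

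Fix $q\in K^*$ with $\val(q)>0$, and read the indices of the variables modulo $4$. For odd integers $j$ and $r$ we define
\[
h_j=\sum_{n\in\zz}q^{(2dn-j)^2}x_n,\qquad P_r=\prod_{k=0}^{d-1}h_{r+8k}.
\]
Each $h_j$ is a linear form in $x_0,x_1,x_2,x_3$, and $h_{j+8d}=h_j$. The following result proves Theorem \ref{thm:main}\,a).

\begin{theorem}\label{thm:honey}
Let $d\geq2$. Then $P_1+P_5=P_3+P_7$. The surface defined by this form is tropically smooth with triangulation $\mathcal H_d$, and it contains at least $2d^2$ lines.
\end{theorem}

We prove this in three lemmas. The first rests on the classical fact that the norm of a theta function under an isogeny is again a theta function. In our case a direct calculation suffices.

For $\mathbf n=(n_0,\dots,n_{d-1})\in\zz^d$ put $|\mathbf n|=\sum n_k$ and $y_k=2dn_k-8k$. The mean of the $y_k$ is $\bar y=2|\mathbf n|-4(d-1)$. Let
\[
W(\mathbf n)=\sum_{k=0}^{d-1}(y_k-\bar y)^2,\qquad
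Y_M=\sum_{|\mathbf n|=M}q^{W(\mathbf n)}x_{n_0}\cdots x_{n_{d-1}}\quad(M\in\zz).
\]
The \emph{shift} $\mathbf n\mapsto(n_1,\dots,n_{d-1},n_0+4)$ permutes the $y_k$ cyclically and adds $8$ to each of them. It preserves $W$ and the monomial, and it increases $|\mathbf n|$ by $4$. Hence $Y_{M+4}=Y_M$. We set
\[
F=Y_0+Y_1+Y_2+Y_3.
\]

\begin{lemma}\label{lem:identity}
We have $P_1+P_5=P_3+P_7=\vartheta F$, where $\vartheta=q^d+q^{9d}+q^{25d}+\cdots\neq0$.
\end{lemma}

\begin{proof}
In the expansion of $P_r$, the term indexed by $\mathbf n$ has the exponent
\[
\sum_k(y_k-r)^2=W(\mathbf n)+d(\bar y-r)^2.
\]
Therefore
\[
P_r=\sum_{M\in\zz}q^{d(2M-4(d-1)-r)^2}\,Y_M.
\]
Fix $M\in\{0,1,2,3\}$. The coefficient of $Y_M$ in $P_r+P_{r+4}$ is the sum of $q^{dj^2}$ over all $j\equiv2M-r\pmod4$. This is an odd residue class, so it contains exactly one of $\pm j$ for each odd $j$. The sum is therefore $\vartheta$.
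\end{proof}

\begin{lemma}\label{lem:smooth}
The coefficients of $F$ induce the triangulation $\mathcal H_d$.
\end{lemma}

\begin{proof}
Extend $\mathbf n$ to a sequence indexed by $\zz$ through $n_{k+d}=n_k+4$. The shift then becomes the translation of the index. The coefficient of $x^a$ in $F$ is the sum of $q^{W(\mathbf n)}$ over the shift orbits of sequences with monomial $x^a$. We have
\begin{equation}\label{eq:W}
W(\mathbf n)=4d^2\sum n_k^2-32d\sum kn_k+64\sum k^2-d\bar y^2,
\end{equation}
with all sums over $0\leq k<d$.

Suppose that $n_k>n_{k+1}$ for some $k$. After a shift we have $k=0$. Exchanging $n_0$ and $n_1$ keeps the monomial and lowers $W$. So a sequence that minimizes $W$ is non-decreasing. A non-decreasing sequence with monomial $x^a$ takes each value $n$ exactly $a_{n\bmod4}$ times, and is thus unique up to shift. Hence the coefficient of $x^a$ has a single term of least valuation.

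To compute this term, choose the representative with $n_0,\dots,n_{d-1}\in\{0,1,2,3\}$. Then $n_k$ is the number of $i\in\{1,2,3\}$ with $b_i\leq k$. The sum $\sum n_k^2$ is linear in $a$, and
\[
|\mathbf n|=3d-\sum_i b_i,\qquad\sum_k kn_k=3\binom d2-\sum_i\binom{b_i}2.
\]
Up to an affine function of $a$, formula \eqref{eq:W} becomes
\[
16d\sum_i b_i^2-4d\Bigl(\sum_i b_i\Bigr)^2=4d\sum_{i<j}(b_j-b_i)^2.
\]
This is a positive multiple of \eqref{eq:height}.
\end{proof}

\begin{lemma}\label{lem:indep}
Any three of the $4d$ forms $h_1,h_3,\dots,h_{8d-1}$ are linearly independent.
\end{lemma}

\begin{proof}
Put $Q=q^{4d^2}$ and $\theta_x(z)=\sum_{n\in\zz}x_nQ^{n^2}z^n$ for $x\in K^4$. These are exactly the Laurent series that satisfy $\theta(Q^8z)=Q^{-16}z^{-4}\theta(z)$. They form the space of sections of a line bundle of degree four on the Tate curve $K^*/Q^{8\zz}$, see \cite{Roq}. We have
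\[
h_j(x)=q^{j^2}\,\theta_x(q^{-4dj}).
\]
Since $Q^8=q^{32d^2}$, the points $q^{-4dj}$ with $0<j<8d$ are distinct on this curve. By Riemann--Roch, three distinct points of an elliptic curve impose independent conditions on the sections of a line bundle of degree four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:honey}]
The identity and the triangulation are given by Lemmas \ref{lem:identity} and \ref{lem:smooth}. The form $P_1+P_5$ vanishes on the $d^2$ lines $h_j=h_{j'}=0$ with $j\equiv1$ and $j'\equiv5\pmod8$. The form $P_3+P_7$ vanishes on the $d^2$ lines with $j\equiv3$ and $j'\equiv7\pmod8$. All these lines are distinct by Lemma \ref{lem:indep}.
\end{proof}

\begin{remark}
The coefficients of $F$ and of the $h_j$ lie in $\zz[[q]]$. So the surface and its $2d^2$ lines can be defined over any non-archimedean local field. The series also converge for small complex $q$. For any $R$ and all sufficiently small $q\neq0$, the form $F$ is $R$-adapted to $\mathcal H_d$ and the lines are distinct. Together with the Fermat surface, this shows that both leading coefficients in Corollary \ref{cor:complex} are optimal.
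\end{remark}

\section{Final remarks}

We have determined the leading term of $N_K(d)$, but not its exact value. The linear term in Theorem \ref{thm:main} was not optimized. We also do not know whether the logarithm is needed in small residue characteristic. It enters only through the two series of Proposition \ref{prop:three}.

The proof gives some information about surfaces close to the maximum. Let $p=0$, and suppose that a tropically smooth surface has at least $2d^2$ lines. The count \eqref{eq:marks} is then tight up to $O(d)$. So all but $O(d)$ of the lines have exactly two rays of width at least two, and each direction $e_i$ occurs in this way $d^2-O(d)$ times. It would be interesting to know whether this combinatorial condition forces the algebraic structure found in Section~6.

\begin{question}
Let $p=0$ and let $d$ be large. Does every tropically smooth surface of degree $d$ with at least $2d^2$ lines have an equation that is, in two different ways, a sum of two products of linear forms?
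\end{question}

\end{document}
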